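\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\title{Calibrations of a real eight-dimensional space and sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
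In 1982 Harvey and Lawson asked whether the inequality defining a calibration can always be turned
into an identity by adding squares of forms. We give an explicit fourvector of $\R^8$ for which
this is impossible. Moreover, for $n\geq 8$ and $3\leq k\leq n-3$ we prove that the calibrations
of degree $k$ on $\R^n$ have no semidefinite description of any size. Equivalently, the
corresponding Grassmann orbitopes are not spectrahedral shadows. The question has a positive
answer in all other cases, except possibly in degrees 3 and 4 in dimension 7. The proofs use the
faces defined by the square of the K\"ahler form of $\C^4$ and by the Cartan form of
$\mathfrak{su}(3)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\R^n$ have its standard inner product, which we use to identify $k$-vectors and $k$-forms.
A $k$-vector $\varphi$ is called a {\em calibration} if $\varphi(\xi)\leq |\xi|$ for all
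decomposable $\xi\in\bigwedge^k\R^n$. A submanifold whose tangent planes all give equality is
volume minimizing (\cite{hl}). Dimension eight is particularly rich, because $\bigwedge^4\R^8$
contains the K\"ahler, special Lagrangian, quaternionic and Cayley calibrations. Di Bella, de Graaf
and Santi have recently classified the nilpotent and semisimple $\SL(8,\R)$-orbits in this space,
and have located the 4-vectors of special holonomy among them (\cite{dgs}). Here we consider the
metric counterpart of their problem, which is to describe the 4-vectors of $\R^8$, and more
generally the $k$-vectors of $\R^n$, that are calibrations.

Write $G(k,n)$ for the set of decomposable $k$-vectors of length 1, that is, of oriented
$k$-planes. Its convex hull $\cB(k,n)$ is the {\em mass ball}, or {\em Grassmann orbitope}. The
calibrations form the polar body $\cC(k,n)$, which is the unit ball of the {\em comass}
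$\|\varphi\|=\max_{G(k,n)}\varphi$. If $k\leq 2$ or $k\geq n-2$ then these bodies are described by
linear algebra. The faces of $\cB(3,6)$ were classified by Dadok and Harvey and by Morgan
(\cite{dh,morgan}), and those of $\cB(3,7)$ by Harvey and Morgan (\cite{hm}). In dimension eight
Dadok, Harvey and Morgan dealt with the self-dual 4-vectors and some other families (\cite{dhm}),
but no general description is known.

For their main examples Harvey and Lawson obtained more than an inequality. They found $k$-vectors
$\psi_1,\ldots,\psi_r$ with
\begin{equation}\label{eq:hl}
\varphi(\xi)^2+\psi_1(\xi)^2+\cdots+\psi_r(\xi)^2=|\xi|^2 \text{ for all decomposable } \xi.
\end{equation}
This proves that $\varphi$ is a calibration, and it also gives the equations $\psi_j=0$ of the
calibrated submanifolds. They asked whether every calibration has such an identity
(\cite[\S II.6]{hl}). The question came up again in convex algebraic geometry, where Sanyal, Sottile
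and Sturmfels studied the bodies $\cB(k,n)$ and asked which orbitopes are spectrahedral shadows,
that is, projections of solution sets of linear matrix inequalities (\cite{sss}). As observed by
Rostalski and Sanyal, a positive answer to Harvey and Lawson means that the first semidefinite
relaxation of $\cB(k,n)$ is exact. This holds for $k=2$, and numerical evidence for higher $k$ was
reported in \cite{ros}.

We write $e_1,\ldots,e_n$ for the standard basis of $\R^n$ and
$e_{ijkl}=e_i\wedge e_j\wedge e_k\wedge e_l$. Our results are collected in the following theorem.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item The 4-vector
\begin{align*}
\Theta=\;& e_{1256}+e_{3478}+\tfrac{35}{36}e_{5678}+\tfrac56(e_{1278}+e_{3456})\\
&-\tfrac1{12}(e_{1357}+e_{1368}-e_{1458}+e_{1467}+e_{2358}-e_{2367}+e_{2457}+e_{2468})
\end{align*}
has comass 1 and satisfies no identity of the form \eqref{eq:hl}.
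\item Let $n\geq 8$ and $3\leq k\leq n-3$. Then neither $\cB(k,n)$ nor $\cC(k,n)$ is a spectrahedral
shadow. In particular, some calibration in $\bigwedge^k\R^n$ satisfies no identity of the form
\eqref{eq:hl}.
\item If $n\leq 6$, or $k\leq 2$, or $k\geq n-2$, then every calibration in $\bigwedge^k\R^n$
satisfies an identity of the form \eqref{eq:hl}.
\end{enumerate}
\end{theorem}

The second statement shows that \eqref{eq:hl} cannot be repaired by allowing the $\psi_j$ to be
polynomials of bounded degree, or to depend on a frame or a spinor (Remark \ref{rem:cert}). The
third statement is elementary, and classical for $k\leq 2$ and $k\geq n-2$; we include it to show
where the failure begins. Up to Hodge duality there remains one case, $(k,n)=(3,7)$. We have not
been able to decide it.

The first convex semialgebraic sets that are not spectrahedral shadows were found by Scheiderer
(\cite{sch}); they include some orbitopes. The results closest to ours are those of Fawzi on
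separable quantum states (\cite{fawzi}) and of Bettiol, Kummer and Mendes on curvature operators
of nonnegative sectional curvature (\cite{bkm}). The latter concerns quadratic forms on $G(2,n)$,
whereas we deal with linear forms on $G(k,n)$. We use the obstruction of Scheiderer and Fawzi.
Our contribution is to find faces of $\cB(4,8)$ and $\cB(3,8)$, and nonnegative functions on
them, to which it applies.

The plan of the paper is the following. Section \ref{sec:prelim} contains the obstruction and a
construction of calibrations from Hermitian forms. Sections \ref{sec:four} and \ref{sec:three}
treat the 4-vectors and the 3-vectors of $\R^8$. In Section \ref{sec:other} we pass to the other
dimensions and finish the proof of Theorem \ref{thm:main}. The last section has two further
consequences. The cones of weakly and strongly positive $(p,p)$-forms are not spectrahedral shadows
outside the trivial degrees, and every nonempty real projective algebraic set occurs as the set of
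planes calibrated by a 4-vector. No proof uses a computer.

\section{Preliminaries}\label{sec:prelim}

\subsection{On spectrahedral shadows}\label{sec:shadow}

For a real symmetric matrix $X$ we write $X\succeq 0$ if it is positive semidefinite. A
{\em spectrahedral shadow}, or briefly a {\em shadow}, is the image under a linear map of a set
$\{X\in \A\mid X\succeq 0\}$, where $\A$ is an affine space of real symmetric matrices. Shadows are
convex. We use the following standard facts (see \cite[Chapter 3]{np}). If $K$ is a shadow, then so
are its linear images, its intersections with affine subspaces, its polar, and the cone of linear
functions that are nonnegative on $K$. In particular $\cB(k,n)$ is a shadow if and only if
$\cC(k,n)$ is.

Let $\cS(k,n)\subset \cC(k,n)$ be the set of all $\varphi$ satisfying an identity \eqref{eq:hl}. So
$\varphi\in\cS(k,n)$ if and only if there is a symmetric operator $M$ on $\bigwedge^k\R^n$ with
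$$\xi^tM\xi=|\xi|^2 \text{ for all decomposable } \xi, \quad\text{ and }\quad
\begin{pmatrix}1&\varphi^t\\ \varphi&M\end{pmatrix}\succeq 0.$$
The first condition defines an affine space. Hence $\cS(k,n)$ is a shadow, and in particular it is
convex. The sets $\cB(k,n)$, $\cC(k,n)$, $\cS(k,n)$ are invariant under $\mathrm{O}(n)$, and the
Hodge star maps them onto the corresponding sets for $(n-k,n)$.

\subsection{An obstruction}

The next proposition is a form of the criterion of Scheiderer \cite{sch}, as it is used by Fawzi
\cite{fawzi}. Its first step is the factorization of \cite{gpt}. We give the proof for
completeness.

\begin{proposition}\label{prop:obs}
Let $\cP$ be a shadow in a finite-dimensional space of real polynomials on $\R^d$, and suppose that
all elements of $\cP$ are nonnegative on $\R^d$. Let $f$ be a polynomial such that
$x\mapsto f((x-x_0)/\varepsilon)$ lies in $\cP$ for all $x_0\in\R^d$ and $\varepsilon>0$. Then $f$
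is a sum of squares of real polynomials.
\end{proposition}

\begin{proof}
Write $\cP=\pi(\Sigma)$ with $\Sigma=\{X\in\A\mid X\succeq0\}$. The range of an element of maximal
rank of $\Sigma$ contains the ranges of all others. After restricting to it we may assume that
$\Sigma$ contains a positive definite matrix. For $x\in\R^d$ the linear function
$X\mapsto\pi(X)(x)$ is nonnegative on $\Sigma$. So by the duality theorem of semidefinite
programming there are a square matrix $K(x)$ and a number $\kappa(x)$ with
$$\pi(X)(x)=\tr\big(K(x)^tXK(x)\big)+\kappa(x)^2\text{ for all }X\in\A.$$
This is an algebraic condition on $(x,K,\kappa)$. Therefore $K$ and $\kappa$ can be chosen to be
semialgebraic functions of $x$, and then they are analytic on some open ball (see \cite{bcr}). Let
$x_0$ be its centre, and let $U$ be the space of functions on the ball spanned by $\kappa$ and the
entries of $K$. Writing $X\in\Sigma$ as $R^tR$ we see that every element of $\cP$ is, on the ball,
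a sum of squares of elements of $U$.

Choose a basis $u_1,\ldots,u_r$ of $U$ adapted to the filtration by the order of vanishing at
$x_0$. Then the lowest homogeneous terms $u_i^0$ of their Taylor series are linearly independent.
Let $d_i=\deg u_i^0$ and $u_i^\varepsilon(y)=\varepsilon^{-d_i}u_i(x_0+\varepsilon y)$. As
$\varepsilon\to0$ we have $u_i^\varepsilon\to u_i^0$ uniformly for $|y|\leq 1$. By hypothesis, for
all small $\varepsilon$ there is a matrix $M^\varepsilon\succeq0$ with
$$f(y)=\sum_{i,j}M^\varepsilon_{ij}\,u_i^\varepsilon(y)u_j^\varepsilon(y)\text{ for }|y|\leq1.$$
Integrate this over the unit ball. The matrices $(\int u_i^\varepsilon u_j^\varepsilon)$ converge
to a positive definite matrix, so the $M^\varepsilon$ are bounded. A limit point $M\succeq0$
satisfies $f=\sum M_{ij}u_i^0u_j^0$.
\end{proof}

\subsection{Hermitian forms and 4-vectors}\label{sec:herm}

Let $m\geq4$ and identify $\R^{2m}$ with $\C^m$, so that $dz_a=e_{2a-1}+ie_{2a}$. For $I=ab$ with
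$a<b$ we write $dz_I=dz_a\wedge dz_b$, and we denote the corresponding coordinate of
$q\in\bigwedge^2\C^m$ by $q_I$. To a Hermitian form $H(q)=\sum H_{I,J}\,q_I\bar q_J$ on
$\bigwedge^2\C^m$ we associate the real 4-vector
$$\widehat H=\tfrac14\sum_{I,J}H_{I,J}\,dz_I\wedge d\bar z_J.$$
This is a $\mathrm{U}(m)$-equivariant bijection onto the real forms of type $(2,2)$. For
$N(q)=\sum|q_I|^2$ we get $\widehat N=\frac12\omega^2$, where $\omega$ is the K\"ahler form.

For a decomposable $q=u\wedge v$ in $\bigwedge^2\C^m$ let $\xi(q)$ be the real decomposable 4-vector
$u\wedge iu\wedge v\wedge iv$. Those of length 1 are the {\em complex planes}. We have
\begin{equation}\label{eq:cx}
\widehat H(\xi(q))=H(q),\qquad |\xi(q)|=N(q).
\end{equation}
Forms of type other than $(2,2)$ vanish on $\xi(q)$. So for every real 4-vector $\psi$ the function
$q\mapsto\psi(\xi(q))$ is the restriction of a Hermitian form. We say that $H$ is {\em weakly
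positive} if $H(q)\geq0$ for all decomposable $q$ (cf.\ \cite{hk}).

\begin{lemma}\label{lem:cal}
Let $\xi\in G(4,2m)$. Then $\widehat N(\xi)\leq1$, with equality exactly for the complex planes. If
$H$ is weakly positive and its eigenvalues lie in $[-c,c]$, then
$$\widehat H(\xi)\geq-c\,\big(1-\widehat N(\xi)\big).$$
In particular, if $c\leq 1$ then $\widehat N-\widehat H$ is a calibration.
\end{lemma}

\begin{proof}
The first statement is Wirtinger's inequality, which we obtain along the way. The plane $\xi$ has an
oriented orthonormal basis $v_1,\ldots,v_4$ in which the restriction of $\omega$ is
$\lambda_1v_1\wedge v_2+\lambda_2v_3\wedge v_4$, with $|\lambda_j|\leq1$. Write
$\lambda_j=a_j^2-b_j^2$ with $a_j,b_j\geq 0$ and $a_j^2+b_j^2=1$, and consider the real linear
isometric embedding
$$\C^2\to\C^m,\qquad (w_1,w_2)\mapsto(a_1w_1,\,b_1\bar w_1,\,a_2w_2,\,b_2\bar w_2,\,0,\ldots,0).$$
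The image of the standard real basis has the same Hermitian Gram matrix as $v_1,\ldots,v_4$. So
after a unitary change of coordinates, which does not affect the hypotheses on $H$, we may assume
that $\xi$ is the image of this map. Set $s=a_1b_2$ and $t=b_1a_2$. Pulling back the forms
$dz_I\wedge d\bar z_J$ gives
$$\widehat H(\xi)=a_1^2a_2^2H_{13,13}+b_1^2b_2^2H_{24,24}-s^2H_{14,14}-t^2H_{23,23}
+2st\,\re H_{12,34}.$$
In particular $\widehat N(\xi)=1-2(s^2+t^2)$. If $s=t=0$ then $b_1=b_2=0$ or $a_1=a_2=0$, and in
both cases $\xi$ is a complex plane. If $H$ is weakly positive then the first two terms of
$\widehat H(\xi)$ are nonnegative. As $|H_{I,J}|\leq c$ we get
$\widehat H(\xi)\geq-c(s+t)^2\geq-2c(s^2+t^2)$.
\end{proof}

\section{Fourvectors of $\R^8$}\label{sec:four}

In this section $m=4$, so that $q$ is decomposable if and only if
\begin{equation}\label{eq:klein}
q_{12}q_{34}+q_{14}q_{23}=q_{13}q_{24}.
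\end{equation}
For $t>0$ we consider the Hermitian form
$$H_t(q)=t|q_{12}|^2+t^{-1}|q_{34}|^2+|q_{14}|^2+|q_{23}|^2-2\,\re(q_{13}\bar q_{24}).$$
It is at least $2|q_{12}q_{34}|+2|q_{14}q_{23}|-2|q_{13}q_{24}|$, so by \eqref{eq:klein} it is weakly
positive. All $H_t$ are conjugate under $\SL(4,\C)$ to $H_1=N-|q_{13}+q_{24}|^2$. The latter is a
familiar example of an indefinite weakly positive form, which also underlies the Breuer--Hall
entanglement witness (\cite{breuer,hall}). The position of $H_t$ relative to the metric does depend
on $t$, and this is what we exploit.

\subsection{The calibration $\Theta$}

Set $H=\frac16H_6$. Then
$$N-H=|q_{13}|^2+|q_{24}|^2+\tfrac{35}{36}|q_{34}|^2+\tfrac56\big(|q_{14}|^2+|q_{23}|^2\big)
+\tfrac13\re(q_{13}\bar q_{24}).$$
The 4-vector associated to $|q_{ab}|^2$ is $e_{2a-1,2a,2b-1,2b}$. The one associated to
$\re(q_{13}\bar q_{24})$ is
$$-\tfrac14\re(dz_1\wedge d\bar z_2\wedge dz_3\wedge d\bar z_4)=
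-\tfrac14(e_{1357}+e_{1368}-e_{1458}+e_{1467}+e_{2358}-e_{2367}+e_{2457}+e_{2468}).$$
Hence $\Theta=\widehat N-\widehat H$. The eigenvalues of $H$ are
$1,\frac1{36},\frac16,\frac16,\frac16,-\frac16$, so by Lemma \ref{lem:cal} $\Theta$ is a
calibration. Since $\Theta(e_{1256})=1$ its comass is 1. The following completes the proof of
Theorem \ref{thm:main}(1).

\begin{proposition}\label{prop:theta}
We have $\Theta\notin\cS(4,8)$.
\end{proposition}

\begin{proof}
Suppose that $\Theta$ satisfies \eqref{eq:hl}. We evaluate this identity on $\xi(q)$ and use
\eqref{eq:cx}. This gives Hermitian forms $K_j$ with
\begin{equation}\label{eq:K}
H(q)\big(2N(q)-H(q)\big)=\sum_jK_j(q)^2\text{ for all decomposable }q.
\end{equation}
Define linear coordinates $Z=(Z_0,\ldots,Z_5)$ on $\bigwedge^2\C^4$ by
\begin{align*}
Z_1+iZ_2&=\sqrt{12}\,q_{12}, & Z_3+iZ_4&=\sqrt2\,q_{14}, & Z_0+Z_5&=\sqrt2\,q_{13},\\
Z_1-iZ_2&=q_{34}/\sqrt3, & Z_3-iZ_4&=\sqrt2\,q_{23}, & Z_0-Z_5&=\sqrt2\,q_{24},
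\end{align*}
and let $f_0,\ldots,f_5$ be the corresponding basis. Let $\langle\;,\,\rangle$ be the symmetric
bilinear form with $\langle Z,Z\rangle=-Z_0^2+Z_1^2+\cdots+Z_5^2$. Then \eqref{eq:klein} becomes
$\langle Z,Z\rangle=0$, and $H_6(Z)=\langle Z,\bar Z\rangle$. Furthermore,
\begin{equation}\label{eq:N}
N(Z)=|Z_0|^2+\tfrac{37}{12}|Z_1|^2+|Z_3|^2+|Z_4|^2+|Z_5|^2\quad\text{ if }Z_2=0.
\end{equation}

For $x,y\in\R^6$ write $K_j(x+iy)=Q_j(x)+Q_j(y)+B_j(x,y)$, where $Q_j$ is a real quadratic form
and $B_j$ is an alternating bilinear form. If $x$ is real and $\langle x,x\rangle=0$, then $x$ is
decomposable and $H(x)=0$, so that $Q_j(x)=0$ by \eqref{eq:K}. A quadratic form vanishing on the
light cone is a multiple of the Lorentzian form. So $Q_j(x)$ is a multiple of $\langle x,x\rangle$.

Now let $\langle x,x\rangle=\langle y,y\rangle=1$ and $\langle x,y\rangle=0$. Then $x+iy$ is
decomposable and $H(x+iy)=\frac13$. Multiplying \eqref{eq:K} by $\frac32$ we find constants $c_j$
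and alternating forms $\beta_j$, independent of $x,y$, with
$$N(x+iy)-\tfrac16=\sum_j\big(c_j+\beta_j(x,y)\big)^2.$$
First take $x=f_3$, $y=\pm f_4$ and average over the sign. By \eqref{eq:N} this gives
$\sum c_j^2\leq2-\frac16$. Next take $x=f_1$, $y=\pm rf_0\pm\sqrt{1+r^2}\,f_3$ and average over the
four choices of signs. For all $r\in \R$ this gives
$$\tfrac{37}{12}+1+2r^2-\tfrac16=\sum_j\Big(c_j^2+r^2\beta_j(f_1,f_0)^2
+(1+r^2)\beta_j(f_1,f_3)^2\Big).$$
The coefficients of $r^2$ show that $\sum\beta_j(f_1,f_3)^2\leq2$. Then the constant terms show that
$\frac{37}{12}+1-\frac16\leq(2-\frac16)+2$. This says $\frac{37}{12}\leq3$, a contradiction.
\end{proof}

\begin{rmk}
Consider the grading $\mathfrak e_7=\mathfrak{sl}(8,\C)\oplus\bigwedge^4\C^8$ and the basis
$p_1,\ldots,p_7$ of a Cartan subspace given in \cite[Section 2.2]{dgs}. Then
$$\Theta=\big(p_3-\tfrac56p_7-\tfrac1{12}(p_2+p_4-p_5-p_6)\big)+\tfrac{35}{36}e_{5678}.$$
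Every monomial of $p_2,\ldots,p_7$ has exactly two indices in common with $e_{5678}$. The sum of
their weights is then neither zero nor a root, so they commute. Hence the above is the Jordan
decomposition, and $\Theta$ is a mixed element. Its semisimple part is self-dual, so $\Theta$ differs
by a single monomial from a 4-vector of the kind analysed in \cite{dhm}.
\end{rmk}

\subsection{The face of complex planes}

Let $\cP_4$ be the cone of weakly positive Hermitian forms on $\bigwedge^2\C^4$. The decomposable
elements with $q_{12}=1$ are parametrized by the complex matrices
$T=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, by
$$(q_{13},q_{14},q_{23},q_{24},q_{34})=(a,b,c,d,\det T).$$
Their multiples are dense in the set of all decomposable elements. So we can identify $\cP_4$ with
the cone of the nonnegative real polynomials on $M_2(\C)=\R^8$ that are Hermitian forms in
$1,a,b,c,d,\det T$. The span of these six functions is invariant under translations and dilations
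of $T$, and hence so is $\cP_4$. The form $H_1$ corresponds to
$$f=1+|b|^2+|c|^2-2\,\re(a\bar d)+|\det T|^2.$$

\begin{lemma}\label{lem:quartic}
The polynomial $f$ is not a sum of squares of real polynomials on $\R^8$.
\end{lemma}

\begin{proof}
Suppose that $f=\sum_j(c_j+\ell_j+Q_j)^2$, with $c_j$, $\ell_j$, $Q_j$ homogeneous of degrees
$0,1,2$. Then $\sum Q_j^2=|\det T|^2$, so $Q_j$ vanishes on the matrices of rank 1. Write $Q_j$ as
the sum of a Hermitian form and the real part of a complex quadratic form. Replacing $T$ by
$e^{i\theta}T$ we see that both of these forms vanish on all matrices $uv^t$. For the Hermitian form,
polarizing first in $u$ and then in $v$ shows that it is zero. The complex quadratic form is a
multiple of the irreducible polynomial $\det T$. So the terms of degree 2 of $f$ give
$$|b|^2+|c|^2-2\,\re(a\bar d)=\sum_j\ell_j(T)^2+\re(\gamma\det T)$$
for some $\gamma\in\C$. Add the values of this identity at the scalar matrices $T=1$ and $T=i$.
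On the left we get $-4$, and on the right a sum of squares.
\end{proof}

\begin{proposition}\label{prop:48}
Neither $\cP_4$ nor $\cB(4,8)$ is a shadow.
\end{proposition}

\begin{proof}
For $\cP_4$ this follows from Proposition \ref{prop:obs} and Lemma \ref{lem:quartic}. By Lemma
\ref{lem:cal} the intersection of $\cB(4,8)$ with the hyperplane $\widehat N=1$ is the convex hull
of the complex planes. So if $\cB(4,8)$ were a shadow, then so would be the cone of 4-vectors that
are nonnegative on all complex planes. By \eqref{eq:cx} the projection of this cone to the forms of
type $(2,2)$ is $\cP_4$.
\end{proof}

\section{Trivectors of $\R^8$}\label{sec:three}

\subsection{The face of the Cartan form}

Here we identify $\R^8$ with the space of traceless Hermitian $3\times3$-matrices, with inner product
$\frac12\tr(XY)$. The Cartan form is the alternating trilinear form
$$\tau(X,Y,W)=\tfrac12\,\im\tr(XYW).$$
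For a unit vector $z\in\C^3$ the matrices $X\in\R^8$ with $Xz=0$ form a 3-plane. The Pauli matrices
$\sigma_1,\sigma_2,\sigma_3$ of $z^\perp$ are an orthonormal basis of it, and
$\tau(\sigma_1,\sigma_2,\sigma_3)=1$. We set $\xi_z=\sigma_1\wedge\sigma_2\wedge\sigma_3$, which
depends only on the point $[z]\in\C\PP^2$. The next lemma is known for all compact simple Lie algebras
(see \cite{tasaki}).

\begin{lemma}\label{lem:cartan}
The form $\tau$ is a calibration, and the planes on which it equals 1 are the $\xi_z$.
\end{lemma}

\begin{proof}
Let $X,Y,W$ be orthonormal. Then $\tau(X,Y,W)$ is the inner product of $\frac1{2i}[X,Y]$ and $W$. If
$X$ has eigenvalues $\lambda_1\geq\lambda_2\geq\lambda_3$, then $\sum\lambda_j^2=2$ and the operator
$\frac1{2i}\mathrm{ad}\,X$ has norm $\frac12(\lambda_1-\lambda_3)\leq1$. Equality holds only if the
eigenvalues are $1,0,-1$. In that case let $z$ span the kernel of $X$. The norm is attained only on
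the invariant 2-plane of the matrices that kill $z$ and are orthogonal to $X$. So $\tau(X,Y,W)=1$
implies $X\wedge Y\wedge W=\xi_z$.
\end{proof}

Let $E$ be the space of functions on $\C\PP^2$ of the form $z\mapsto K(z\otimes z)$, where $|z|=1$ and
$K$ is a Hermitian form on $S^2\C^3$. It is the sum of three irreducible $\SU(3)$-modules, of
dimensions 1, 8 and 27. The first consists of the constants, and the first two together consist of
the Hermitian forms in $z$.

\begin{lemma}\label{lem:onto}
The functions $z\mapsto\psi(\xi_z)$, for $\psi\in\bigwedge^3\R^8$, are exactly the elements of $E$.
\end{lemma}

\begin{proof}
Let $\Pi=1-zz^*$. The orthogonal projection of $X$ to the plane $\xi_z$ is $\Pi X\Pi$ minus a real
multiple of $\Pi$. Such multiples do not contribute to the imaginary part of the trace of a triple
product of Hermitian operators on $z^\perp$. So, writing $\langle A\rangle=z^*Az$, we have
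\begin{align*}
2(X\wedge Y\wedge W)(\xi_z)&=\im\tr(\Pi X\Pi Y\Pi W)\\
&=\im\tr(XYW)-\sum_{\rm cyc}\im\langle XYW\rangle
+\sum_{\rm cyc}\langle X\rangle\,\im\langle YW\rangle,
\end{align*}
where the sums run over the cyclic permutations of $X,Y,W$. This lies in $E$. So the functions in
question form a submodule of $E$.

Now let $X,Y,W$ be the Pauli matrices of the first two coordinates and set $t=|z_3|^2$. Then the
above expression is $2-3(1-t)+(1-t)^2=t^2+t$. The mean values of $t,t^2,t^3$ on $\C\PP^2$ are
$\frac13,\frac16,\frac1{10}$. So the orthogonal polynomials of degrees $0,1,2$ in $t$ are $1$,
$t-\frac13$ and $t^2-\frac45t+\frac1{10}$, and they lie in the three summands of $E$. We have
$$t^2+t=\big(t^2-\tfrac45t+\tfrac1{10}\big)+\tfrac95\big(t-\tfrac13\big)+\tfrac12 .$$
All three components are nonzero and the summands are pairwise non-isomorphic. Hence the submodule is
$E$.
\end{proof}

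\subsection{The face of a conic}

Let $\cP_3$ be the cone of the nonnegative real polynomials on $\C=\R^2$ of the form
$\sum_{j,l=0}^4c_{jl}w^j\bar w^l$. It is invariant under translations and dilations of $w$.

\begin{lemma}\label{lem:sextic}
The cone $\cP_3$ contains a polynomial that is not a sum of squares of real polynomials.
\end{lemma}

\begin{proof}
Write $w=x+iy$, $A=x^2-3y^2-1$, $B=3x^2-y^2-5$, and set
$$g=w^3-3w+2\bar w=xA+iyB,\qquad h=y(x^2+y^2-2)=\tfrac12y(B-A).$$
The zeros of $g$ are the seven points $(0,0)$, $(\pm1,0)$, $(\pm\frac12\sqrt7,\pm\frac12)$, and $h$
vanishes at all of them. The Jacobian $|3w^2-3|^2-4$ of $g$ takes the values $5$, $-4$, $14$ there,
so these zeros are nondegenerate. Also $|g|\sim|w|^3$ at infinity. Therefore $|h|/|g|$ is bounded,
and for a small $\delta>0$ the sextic
$$f=|g|^2-\delta h^2=x^2A^2+y^2\big(B^2-\tfrac\delta4(B-A)^2\big)$$
is nonnegative. It has degree at most 4 in each of $w$, $\bar w$. So $f\in\cP_3$.

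Suppose that $f$ is a sum of squares. These are squares of polynomials of degree at most 3 that
vanish at the seven points. By averaging over the sign changes of $x$ and $y$ we may assume that each
of them is even or odd in $x$, and even or odd in $y$. So each is a multiple of $xy$ or has one of the
forms $L$, $xL$, $yL$, where $L$ is an affine function of $(x^2,y^2)$. At the seven points $(x^2,y^2)$
takes the non-collinear values $(0,0)$, $(1,0)$, $(\frac74,\frac14)$. It follows that only multiples
of $xA$ and linear combinations of $yA$, $yB$ can occur. So $f=\alpha x^2A^2+y^2Q(A,B)$, where $Q$ is
a positive semidefinite binary quadratic form. Setting $y=0$ gives $\alpha=1$. As $A,B$ are
algebraically independent we get $Q(s,t)=t^2-\frac\delta4(t-s)^2$. But then $Q(1,0)<0$.
\end{proof}

\begin{rmk}
Perturbing a sum of two squares of cubics is the method of Hilbert. The additional difficulty here
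is to keep the degree in $w$ at most 4. For this we took for $g$ a harmonic polynomial with the
largest number of zeros allowed by the bound of Khavinson and \'Swi\c{a}tek (\cite{ks}).
\end{rmk}

\begin{proposition}\label{prop:38}
The set $\cB(3,8)$ is not a shadow.
\end{proposition}

\begin{proof}
Suppose that it is. By Lemma \ref{lem:cartan} its intersection with the hyperplane $\tau=1$ is the
convex hull of the $\xi_z$. By Lemma \ref{lem:onto} there is a 3-vector $\chi$ with
$\chi(\xi_z)=|z_1z_3-z_2^2|^2$. Intersecting further with the hyperplane $\chi=0$ we get the convex
hull of the $\xi_z$ with $[z]$ on the conic $z_1z_3=z_2^2$. So the cone of all $\psi$ that are
nonnegative on these planes is a shadow.

The points $z(w)=(1,w,w^2)$ are dense in the conic. Consider the linear map that sends $\psi$ to the
function $w\mapsto|z(w)|^4\,\psi(\xi_{[z(w)]})$. The quadratic monomials in $z(w)$ are
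$1,w,\ldots,w^4$. So by Lemma \ref{lem:onto} this map takes our cone onto $\cP_3$, which therefore is a
shadow. This contradicts Proposition \ref{prop:obs} and Lemma \ref{lem:sextic}.
\end{proof}

\section{The other dimensions}\label{sec:other}

\subsection{Dimension at least eight}

The orthogonal projection $\R^{n+1}\to\R^n$ maps $\cB(k,n+1)$ onto $\cB(k,n)$, and the contraction
with $e_{n+1}$ maps $\cB(k+1,n+1)$ onto $\cB(k,n)$. Indeed, both maps take the set of decomposable
elements of length at most 1 onto the corresponding set in $\bigwedge^k\R^n$. So if $\cB(k,n)$ is not
a shadow, then neither are $\cB(k,n+1)$ and $\cB(k+1,n+1)$. By Propositions \ref{prop:48},
\ref{prop:38} and Hodge duality, $\cB(k,8)$ is not a shadow for $k=3,4,5$. Every pair $(k,n)$ with
$n\geq8$ and $3\leq k\leq n-3$ is reached from one of these three. So for such a pair $\cB(k,n)$ and
its polar $\cC(k,n)$ are not shadows. Since $\cS(k,n)$ is a shadow we have $\cS(k,n)\neq\cC(k,n)$. This
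proves Theorem \ref{thm:main}(2).

\begin{rmk}\label{rem:cert}
Let $(k,n)$ be such a pair. Let $Y$ be any set with a surjective map to $G(k,n)$, for example
$\SO(n)$ or $\mathrm{Spin}(n)$, and let $U$ be any finite-dimensional space of real functions on $Y$.
The $\varphi$ for which $1-\varphi$ is, on $Y$, a sum of squares of elements of $U$ form a shadow
contained in $\cC(k,n)$. So some calibration does not have this property. In particular, no level of
the sum of squares hierarchy for $\cB(k,n)$ is exact.
\end{rmk}

\subsection{Small degree and small dimension}

Here we prove Theorem \ref{thm:main}(3). By Hodge duality it suffices to treat $k\leq2$ and
$(k,n)=(3,6)$. The case $k\leq 1$ is trivial. For $k=2$ we may assume that $n=2m$, because an identity
\eqref{eq:hl} can be restricted to a subspace. By the normal form of a 2-vector, $\cC(2,2m)$ is the
convex hull of the $\mathrm{O}(2m)$-orbit of $\omega$. The identity
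$$|u\wedge v|^2=\omega(u,v)^2+\sum_{a<b}|(dz_a\wedge dz_b)(u,v)|^2$$
shows that $\omega$ lies in the invariant convex set $\cS(2,2m)$. Hence $\cS(2,2m)=\cC(2,2m)$.

For the last case we use Finsler's lemma in the form known as Thorpe's trick (see \cite{bkm}): a
quadratic form on $\bigwedge^2\R^4$ that is nonnegative on the decomposable elements becomes positive
semidefinite after adding a suitable multiple of the Pfaffian.

\begin{proposition}
We have $\cS(3,6)=\cC(3,6)$.
\end{proposition}

\begin{proof}
Let $\varphi\in\cC(3,6)$. We may assume that it attains its maximum on $G(3,6)$ at $e_{123}$. As this
is a critical point, $\varphi$ has no monomial with exactly two indices in $\{1,2,3\}$. The
coefficients of the monomials with exactly one such index form a $3\times3$-matrix, which can be made
diagonal by $\SO(3)\times\SO(3)$. Then $\varphi$ is a linear combination of $e_{123}$, $e_{156}$,
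$e_{246}$, $e_{345}$, $e_{456}$ (this is the normal form of \cite{dh,morgan}). Hence
$$\varphi=e_1\wedge\alpha+e_4\wedge\beta\quad\text{ with }\alpha,\beta\in{\textstyle\bigwedge^2}V,
\quad V=\mathrm{span}(e_2,e_3,e_5,e_6).$$
Evaluating $\varphi$ on $(e_1\cos\theta+e_4\sin\theta)\wedge\eta$ shows that
$Q(\eta)=|\eta|^2-\alpha(\eta)^2-\beta(\eta)^2$ is nonnegative for all decomposable
$\eta\in\bigwedge^2V$. In particular $\alpha$ and $\beta$ have comass at most 1.

Define the linear map $\iota_\alpha:\bigwedge^3V\to V$ by
$$\iota_\alpha(u\wedge u'\wedge v)=\alpha(u,u')v+\alpha(u',v)u+\alpha(v,u)u'.$$
Every $\zeta\in\bigwedge^3V$ is decomposable, and hence $|\iota_\alpha\zeta|\leq|\zeta|$. Write a
decomposable 3-vector of $\R^6$ as $\xi=\zeta+e_1\wedge\eta+e_4\wedge\eta'+e_1\wedge e_4\wedge v$, where
$\zeta,\eta,\eta',v$ are multivectors of $V$. We claim that $\eta$, $\eta'$ are decomposable and
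$$\alpha(\eta)\beta(\eta')=\alpha(\eta')\beta(\eta)+\beta(v,\iota_\alpha\zeta).$$
By density it suffices to check this for $\xi=(e_1+u)\wedge(e_4+u')\wedge v$ with $u,u',v\in V$. There
$\zeta=u\wedge u'\wedge v$, $\eta=u'\wedge v$, $\eta'=v\wedge u$, and the claim is immediate. Since
$\varphi(\xi)=\alpha(\eta)+\beta(\eta')$ it follows that
$$|\xi|^2-\varphi(\xi)^2=Q(\eta)+Q(\eta')+\big(\alpha(\eta')-\beta(\eta)\big)^2
+\big(|v|^2+|\zeta|^2-2\beta(v,\iota_\alpha\zeta)\big).$$
By Thorpe's trick the first two terms are sums of squares of linear forms. The last term is a positive
semidefinite quadratic form in $(v,\zeta)$, because $|\beta(v,\iota_\alpha\zeta)|\leq|v||\zeta|$.
\end{proof}

\section{Positive forms and sets of calibrated planes}\label{sec:last}

The weakly positive $(p,p)$-forms on $\C^m$ correspond to the Hermitian forms on $\bigwedge^p\C^m$
that are nonnegative on the decomposable elements. The dual cone is that of the strongly positive
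$(m-p,m-p)$-forms (\cite{hk}). For $p\leq 1$ and $p\geq m-1$ these are cones of positive semidefinite
matrices.

\begin{theorem}
Let $2\leq p\leq m-2$. Then the cones of weakly positive and of strongly positive $(p,p)$-forms on
$\C^m$ are not spectrahedral shadows.
\end{theorem}

\begin{proof}
Let $u_1,\ldots,u_m$ be the standard basis of $\C^m$. The map $\bigwedge^2\C^4\to\bigwedge^p\C^m$,
$q\mapsto q\wedge u_5\wedge\cdots\wedge u_{p+2}$, preserves decomposability. So does its left inverse,
which is given by a contraction followed by a projection. Hence pulling back Hermitian forms maps the
weakly positive cone onto $\cP_4$. Now use Proposition \ref{prop:48} and duality.
\end{proof}

Finally, Lemma \ref{lem:cal} also shows that lists of faces like those of \cite{dh,hm,morgan} cannot be
expected in all dimensions.

\begin{theorem}
Let $X$ be a nonempty algebraic subset of a real projective space. Then there is a calibration
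$\varphi\in\bigwedge^4\R^n$, for some $n$, such that $\{\xi\in G(4,n)\mid\varphi(\xi)=1\}$ is
homeomorphic to $X$.
\end{theorem}

\begin{proof}
After a Veronese embedding we may assume that $X\subset\R\PP^{d-1}$, $d\geq2$, is given by equations
$x^tA_jx=0$, where the $A_j$ are real symmetric matrices. Write $q\in\bigwedge^2(\C^d\oplus\C^d)$ as
$(q',T,q'')$, with $q',q''\in\bigwedge^2\C^d$ and $T$ a $d\times d$-matrix. The linear function $\tr\,T$
is an alternating form on $\C^{2d}$ whose matrix is unitary. So $|\tr\,T|^2\leq N(q)$ for decomposable
$q$, and the Hermitian form
$$H(q)=\big(N(q)-|\tr\,T|^2\big)+|q'|^2+|q''|^2+|T-T^t|^2+\sum_j|\tr(A_jT)|^2$$
is weakly positive. Let $q\neq0$ be decomposable with $H(q)=0$. Then $q'=q''=0$, so $T$ has rank 1. As
$T$ is symmetric we have $T=uu^t$. Next, $|u^tu|=|u|^2$ implies that $u$ is a complex multiple of a real
vector $x$, and the last sum shows that $[x]\in X$. Conversely, every $[x]\in X$ gives a zero of $H$. Take
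$\varepsilon>0$ such that the eigenvalues of $\varepsilon H$ lie in $[-\frac12,\frac12]$. By Lemma
\ref{lem:cal}, $\varphi=\widehat N-\varepsilon\widehat H$ is a calibration, and it equals 1 exactly on the
complex planes $\xi(q)$ with $H(q)=0$.
\end{proof}

\end{document}
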